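\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Frf}{\mathsf{S5Fr}_{f}}
\newcommand{\Frlf}{\mathsf{S5Fr}_{l.f}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\up}{{\uparrow}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\ov}{\overline}

\title{Fibre Products of Frames and Descent in Modal Logic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Almeida and De Berardinis proved that descent equivalence relations are effective in the categories of finite and of locally finite $\mathsf{S5}$-frames, and deduced that $\mathsf{S5}$ has the \emph{local coequivalence separation property} (LCoSP). We give a short proof of their theorem. Evaluating a descent datum on the set-theoretic fibre product of two frames gives a function on points, and two p-morphisms are equivalent exactly when this function does not distinguish them. No description of limits or of equivalence relations is needed. Combined with Pitts' uniform interpolation theorem, the same idea shows that $\mathsf{IPC}$ has the LCoSP, which answers a question of Ghilardi and Zawadowski.
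\end{abstract}

\section{Introduction}

Definability properties of a propositional logic are often mirrored by exactness properties of the dual of its category of finitely presented algebras. Ghilardi and Zawadowski \cite{GZ} studied the case of quotients. Equivalence relations in the dual category are presented by formulas $\rho(\ov p_1,\ov p_2)$, called \emph{coequivalence relations}. The effective ones are those which \emph{separate variables}, meaning that they can be expressed by biconditionals $\psi(\ov p_1)\leftrightarrow\psi(\ov p_2)$. Having found that separation can fail in $\mathsf{IPC}$, they asked whether the category $\mathbf{HA}_{fp}^{op}$, dual to finitely presented Heyting algebras, is at least \emph{almost Barr-exact}, that is, whether its regular epimorphisms are effective descent morphisms.

Almeida and De Berardinis \cite{AD} identified the logical counterpart of this condition, the \emph{local coequivalence separation property} (LCoSP). They then turned to $\mathsf{S5}$, where separation in general also fails \cite{DB}. Their main result is the following.

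\begin{theorem}[{\cite[Section 5.2]{AD}}]\label{thm:main}
In the categories $\Frf$ and $\Frlf$ of finite and of locally finite $\mathsf{S5}$-frames, every descent equivalence relation is effective. Consequently both categories are almost Barr-exact, and $\mathsf{S5}$ and its infinitary version $\mathsf{S5}^\infty$ have the LCoSP.
\end{theorem}

The only earlier proof known to us is the one in \cite{AD}. It represents pullbacks as families of bisimulations between clusters, determines which families are equivalence relations, and shows that the effective ones are those closed downwards and under unions. It then translates descent into a lifting property, and verifies the two closure conditions by computing with composites of lifts.

In this paper we prove Theorem \ref{thm:main} without any of these steps. Let $R$ be a descent equivalence relation on $X$, relative to $X\to E\to B$.
\begin{enumerate}
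\item The set-theoretic fibre product $X\times_BE$ is a frame, although in general it is not the categorical pullback. The descent datum gives a p-morphism $m\colon X\times_BE\to X$, and we label each point $x$ by the function $m(x,-)$.
\item Two p-morphisms into $X$ are $R$-equivalent if and only if they induce the same labels. Since coequalizers of frames are computed in sets, this makes $R$ effective.
\end{enumerate}

The fibre product is a familiar tool for amalgamation; see \cite{GZ}, the bisimulation products of Marx \cite{Marx}, and the monoidal pullbacks of Ye \cite{Ye}. Its clusters are the greatest admissible bisimulations, whose lifts are central to the proof in \cite{AD}. Labelling a point by its orbit is the usual way to descend sets. Our contribution is the observation that these labels determine the whole equivalence relation.

In Section \ref{sec:prelim} we collect the definitions and two standard constructions. Section \ref{sec:descent} contains the proof of effectiveness and of almost Barr-exactness, and in Section \ref{sec:S5} we read off the LCoSP. Section \ref{sec:IPC}, which is not needed for Theorem \ref{thm:main}, adapts the argument to $\mathsf{IPC}$ and answers the question of Ghilardi and Zawadowski positively.

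\section{Frames and descent data}\label{sec:prelim}

A \emph{frame} is a set with a binary relation, and $\up x$ denotes the set of successors of a point $x$. A function $h$ between frames is a \emph{p-morphism} if $h[\up x]=\up h(x)$ for all $x$. In an \emph{$\mathsf{S5}$-frame} the relation is an equivalence, whose classes are called \emph{clusters}. Such a frame is \emph{locally finite} if its clusters are finite. Throughout, $\K$ is either $\Frf$ or $\Frlf$, with p-morphisms as arrows.

Given p-morphisms $g\colon X\to B$ and $p\colon E\to B$, their \emph{fibre product} is the set
\[
X\times_BE=\{(x,e): g(x)=p(e)\}
\]
with the coordinatewise relation. Clearly $\K$ is closed under fibre products and under p-morphic images. As in \cite{AD}, the categorical pullback is written $X\otimes_BE$. The next two lemmas are well known (see e.g.\ \cite{DG1,Ye}).

\begin{lemma}\label{lem:fibre}
The projections of $X\times_BE$ are p-morphisms. If $a\colon W\to X$ is a p-morphism, then so is $a\times 1\colon W\times_BE\to X\times_BE$.
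\end{lemma}
\begin{proof}
All these maps preserve the relation, so we only have to lift successors. If $g(x)=p(e)$ and $x'\in\up x$, then $g(x')\in\up p(e)$, so $g(x')=p(e')$ for some $e'\in\up e$. The other projection is symmetric. If $(x',e')$ is a successor of $(a(w),e)$, choose $w'\in\up w$ with $a(w')=x'$. Then $(w',e')$ is a successor of $(w,e)$.
\end{proof}

\begin{lemma}\label{lem:coeq}
Coequalizers exist in $\K$ and are computed as in sets.
\end{lemma}
\begin{proof}
Let $k\colon X\to Q$ be the coequalizer in sets of p-morphisms $\pi_1,\pi_2\colon R\to X$. The set $k[\up\pi_i(t)]=k\pi_i[\up t]$ does not depend on $i$. Hence $\up k(x):=k[\up x]$ is well defined, and it makes $k$ a surjective p-morphism. If $hk$ is a p-morphism then so is $h$, because $h[\up k(x)]=hk[\up x]=\up hk(x)$.
\end{proof}

\begin{definition}[Equivalence relation]
Let $\pi_1,\pi_2\colon R\to X$ be a jointly monic pair in a category. For $a,b\colon W\to X$, write $a\approx b$ if $a=\pi_1t$ and $b=\pi_2t$ for some $t\colon W\to R$. We call $R$ an \emph{equivalence relation} if $\approx$ is reflexive, symmetric and transitive for every $W$. It is \emph{effective} if it is the kernel pair of some $k\colon X\to Q$, that is, if $a\approx b\iff ka=kb$ for all $a,b$.
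\end{definition}

Note that $a\approx b$ implies $ah\approx bh$ for every arrow $h$ into $W$.

\begin{definition}[Descent equivalence relation]
Let $f\colon X\to E$ and $p\colon E\to B$ be arrows in a category with pullbacks. A \emph{descent datum} over $f$ for $p$ is an arrow $\xi\colon X\otimes_BE\to X$ such that
\[
f\xi\langle a,e\rangle=e,\qquad \xi\langle a,fa\rangle=a,\qquad \xi\langle\xi\langle a,e\rangle,e'\rangle=\xi\langle a,e'\rangle
\]
whenever $pfa=pe=pe'$. The pair $\pr_1,\xi\colon X\otimes_BE\to X$ is then an equivalence relation. Those isomorphic to one of this form are the \emph{descent equivalence relations}.
\end{definition}

For such a relation, $a\approx b$ says that $pfa=pfb$ and $b=\xi\langle a,fb\rangle$. This immediately gives the three properties we shall use:
\begin{itemize}
\item[(D1)] if $a\approx b$, then $pfa=pfb$;
\item[(D2)] if $pfa=pe$, then there is $c\approx a$ with $fc=e$;
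\item[(D3)] if $a\approx b$ and $fa=fb$, then $a=b$.
\end{itemize}

A regular category is \emph{almost Barr-exact} if each of its regular epimorphisms is an effective descent morphism. We pass to this property, as \cite{AD} does, through the following general criterion.

\begin{theorem}[{\cite[Theorem 3.7]{JST}}]\label{thm:JST}
In a regular category, a regular epimorphism $p$ is an effective descent morphism if and only if the equivalence relation of every descent datum for $p$ is effective.
\end{theorem}

\section{Effective descent for S5 frames}\label{sec:descent}

The whole proof rests on the following proposition.

\begin{proposition}\label{prop:labels}
Let $R$ be an equivalence relation on $X$ in $\K$ which satisfies \textup{(D1)--(D3)} for some $f\colon X\to E$ and $p\colon E\to B$. Then there is a function $\sigma$ on the set $X$ such that, for all p-morphisms $a,b\colon W\to X$ in $\K$,
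\[
a\approx b\iff \sigma a=\sigma b.
\]
\end{proposition}
\begin{proof}
Applying (D2) to the two projections of $X\times_BE$, we get a p-morphism
\[
m\colon X\times_BE\to X\qquad\text{with}\qquad m\approx\pr_1,\quad fm=\pr_2 .
\]
Let $\sigma(x)$ be the function $e\mapsto m(x,e)$. Its domain is the fibre of $p$ containing $f(x)$, so $\sigma(x)$ determines $pf(x)$.

By this and (D1), both sides of the desired equivalence imply $pfa=pfb$, which we may therefore assume. Then $a$ and $b$ give the same fibre product $W\times_BE$. Call its projections $u$ and $v$. The first is onto, since $w=u(w,fa(w))$. By Lemma \ref{lem:fibre} we have p-morphisms $\hat a=m(a\times1)$ and $\hat b=m(b\times1)$, and by the choice of $m$,
\[
\hat a\approx au,\qquad \hat b\approx bu,\qquad f\hat a=v=f\hat b .
\]
The definition of $\sigma$, followed by (D3), now gives
\[
\sigma a=\sigma b\iff \hat a=\hat b\iff au\approx bu .
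\]
It remains to cancel $u$. Certainly $a\approx b$ implies $au\approx bu$. Conversely, suppose $au\approx bu$, and use (D2) to choose $c\approx a$ with $fc=fb$. Then $cu\approx au\approx bu$, so $cu=bu$ by (D3). As $u$ is onto, $b=c\approx a$.
\end{proof}

\begin{theorem}\label{thm:effective}
Every descent equivalence relation in $\Frf$ or $\Frlf$ is effective.
\end{theorem}
\begin{proof}
Let $\pi_1,\pi_2\colon R\to X$ be such a relation, let $k$ be its coequalizer, and take $\sigma$ from Proposition \ref{prop:labels}. Since $\pi_1\approx\pi_2$, we have $\sigma\pi_1=\sigma\pi_2$. By Lemma \ref{lem:coeq}, the function $\sigma$ thus factors through $k$. Hence
\[
a\approx b\implies ka=kb\implies\sigma a=\sigma b\implies a\approx b.\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:almost}
Both $\Frf$ and $\Frlf$ are almost Barr-exact.
\end{corollary}
\begin{proof}
By Theorems \ref{thm:JST} and \ref{thm:effective} we only need regularity, which is known; we recall why. The category $\Frf$ has finite limits, being dual to finitely presented $\mathsf{S5}$-algebras, and $\Frlf$ has all limits \cite{DG1}. By Lemma \ref{lem:coeq}, coequalizers exist and are onto, and every surjection $p\colon E\to B$ is the coequalizer of the projections of $E\times_BE$. So the regular epimorphisms are the surjections. They are stable under pullback: if $p$ is onto then so is $X\times_BE\to X$, and this map factors through $X\otimes_BE\to X$.
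\end{proof}

\begin{remark}
The map $m$ need not be a descent datum of sets, since $m(x,f(x))=x$ can fail. For instance, let $B$ be a point, $E$ a two-element cluster, and $X=E\otimes_BE$ with its canonical descent datum. Then $m$ takes all its values in the four-element cluster $E\times E$ of $X$, and misses the diagonal cluster. The proof avoids this by comparing p-morphisms on the cover $W\times_BE$ of $W$.
\end{remark}

\begin{remark}
Proposition \ref{prop:labels} and Theorem \ref{thm:effective} use only that $\K$ is closed under fibre products and p-morphic images. Let $L$ be one of $\mathsf{K}$, $\mathsf{K4}$, $\mathsf{S4}$, $\mathsf{Grz}$, $\mathsf{GL}$, and consider the $L$-frames in which every point generates a finite subframe. They have both closure properties, because transitivity, reflexivity, antisymmetry and irreflexivity pass to fibre products. They also form a complete category \cite{DG1}. Hence these categories are almost Barr-exact too. The existence of such examples was suggested in the conclusions of \cite{DB,DG2}.
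\end{remark}

\section{Separation of variables in S5}\label{sec:S5}

We recall the logical notions from \cite{AD}. The symbol $\vdash$ denotes global consequence, subscripts indicate disjoint copies of a tuple of variables, and a biconditional between tuples is the conjunction of the componentwise ones.

\begin{definition}[Local transition terms]
Let $\gamma(\ov p,\ov q,\ov r)\vdash\beta(\ov p,\ov q)\vdash\alpha(\ov p)$. Let $\ov\xi(\ov p,\ov q_1,\ov q_2,\ov r)$ be a tuple of formulas of the same length as $\ov r$, and abbreviate $\ov\xi(\ov p,\ov q_i,\ov q_j,\ov r)$ to $\xi_{ij}(\ov r)$. We call $\ov\xi$ a tuple of \emph{local transition terms} if $\gamma(\ov p,\ov q_1,\ov r)\wedge\beta(\ov p,\ov q_2)\wedge\beta(\ov p,\ov q_3)$ entails each of the following:
\begin{enumerate}
\item (Compatibility) $\gamma(\ov p,\ov q_2,\xi_{12}(\ov r))$;
\item (Identity) $\xi_{11}(\ov r)\leftrightarrow\ov r$;
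\item (Cocycle) $\xi_{23}(\xi_{12}(\ov r))\leftrightarrow\xi_{13}(\ov r)$.
\end{enumerate}
\end{definition}

\begin{definition}[LCoSP]
Write $\ov s$ for $\ov p,\ov q,\ov r$. The \emph{local coequivalence relation} determined by $\gamma$ and $\ov\xi$ is
\[
\rho(\ov s_1,\ov s_2):=\gamma(\ov s_1)\wedge\gamma(\ov s_2)\wedge(\ov p_1\leftrightarrow\ov p_2)\wedge\bigl(\ov\xi(\ov p_1,\ov q_1,\ov q_2,\ov r_1)\leftrightarrow\ov r_2\bigr).
\]
A logic has the \emph{LCoSP} if every such $\rho$ \emph{separates variables}, that is, if there are formulas $\psi_i(\ov s)$ with
\begin{equation}\label{eq:sep}
\rho\ \dashv\vdash\ \gamma(\ov s_1)\wedge\gamma(\ov s_2)\wedge\bigwedge_i\bigl(\psi_i(\ov s_1)\leftrightarrow\psi_i(\ov s_2)\bigr).
\end{equation}
\end{definition}

The formula $\rho$ is provably reflexive on $\gamma$ by (Identity), and transitive by (Cocycle). It is symmetric because the two together make $\xi_{21}$ undo $\xi_{12}$.

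In $\mathsf{S5}$ all tuples and conjunctions are finite, and $\vdash$ is sound and complete for global truth on $\K=\Frf$. In the calculus $\mathsf{S5}^\infty$ they may be infinite. Its Lindenbaum algebras are the powerset algebras of locally finite $\mathsf{S5}$-frames \cite{DG2}, so $\vdash$ is sound and complete for $\K=\Frlf$.

In both cases a formula $\phi$ has a universal model $M_\phi\in\K$. Regard each non-empty finite set $S$ of Boolean valuations of the given variables as a model with one cluster, and let $M_\phi$ be the disjoint union of those $S$ on which $\phi$ holds everywhere. Two facts follow from the construction.
\begin{enumerate}
\item For $W\in\K$, p-morphisms $W\to M_\phi$ correspond to valuations on $W$ making $\phi$ true everywhere. A point is sent to its Boolean valuation, inside the set of those realized in its cluster.
\item Every subset of $M_\phi$ is defined by a formula. Indeed, identifying Boolean valuations with conjunctions of literals, the point $v\in S$ is defined by $v\wedge\bigwedge_{v'\in S}\Diamond v'\wedge\Box\bigvee S$.
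\end{enumerate}

\begin{theorem}\label{thm:S5}
Both $\mathsf{S5}$ and $\mathsf{S5}^\infty$ have the LCoSP.
\end{theorem}
\begin{proof}
Put $X=M_\gamma$, $E=M_\beta$, $B=M_\alpha$, and let $f$ and $p$ be the maps that forget variables. Then $M_\rho$ is an equivalence relation on $X$, for which $a\approx b$ means that $\rho$ holds everywhere under the pair of valuations $a,b$. Property (D1) holds because of the conjunct $\ov p_1\leftrightarrow\ov p_2$. For (D2), given valuations $a=(\ov p,\ov q_1,\ov r)$ and $e=(\ov p,\ov q_2)$, take $c=(\ov p,\ov q_2,\xi_{12}(\ov r))$, which satisfies $\gamma$ by (Compatibility). Property (D3) follows from (Identity).

Take $\sigma$ from Proposition \ref{prop:labels}, and let the formulas $\psi_i$ define its fibres in $X$. Then $\sigma a=\sigma b$ says that each $\psi_i$ has the same extension under $a$ and under $b$. So the two sides of \eqref{eq:sep} hold globally in the same models based on $\K$, and they are interderivable by completeness.
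\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\section{Separation of variables in IPC}\label{sec:IPC}

We now read the definitions of Section \ref{sec:S5} in $\mathsf{IPC}$, and fix $\alpha,\beta,\gamma,\ov\xi$ and $\rho$. The labels can be defined much as before. The new difficulty is that their fibres need not be definable, and uniform interpolation will take care of this.

For a set $\Gamma$ of formulas in a finite tuple of variables, $M_\Gamma$ now denotes the canonical Kripke model: the prime theories containing $\Gamma$, ordered by inclusion. We use the following standard facts \cite{CZ,Esakia}.
\begin{enumerate}
\item A point of $M_\Gamma$ forces exactly its members, and $\Gamma\vdash\phi$ if and only if all points force $\phi$.
\item A theory disjoint from a non-empty set of formulas closed under disjunction extends to a prime theory disjoint from that set.
\item Restricting prime theories to a smaller tuple of variables gives a p-morphism between canonical models.
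\end{enumerate}

Put $X=M_\gamma$, $E=M_\beta$, $B=M_\alpha$, with restriction maps $f\colon X\to E$ and $p\colon E\to B$. The poset $X\times_BE$ is a Kripke model for $\ov p,\ov q,\ov r,\ov q_3$: the first three tuples are read from $X$, and $\ov q_3$ is the tuple $\ov q$ of $E$. For $x\in X$, let $\sigma(x)$ be the function sending each $e$ with $p(e)=pf(x)$ to the tuple of truth values of $\ov\xi(\ov p,\ov q,\ov q_3,\ov r)$ at $(x,e)$. Again $\sigma(x)$ determines $pf(x)$.

\begin{proposition}\label{prop:ipc}
Let $\Gamma$ be a set of formulas in $\ov s_1,\ov s_2$ which entails $\gamma(\ov s_1)\wedge\gamma(\ov s_2)$, and let $a,b\colon M_\Gamma\to X$ be the two restriction maps. Then $\Gamma\vdash\rho$ if and only if $\sigma a=\sigma b$.
\end{proposition}
\begin{proof}
The conditions $pfa=pfb$ and $\Gamma\vdash\ov p_1\leftrightarrow\ov p_2$ are equivalent, and follow from either side. So we assume them, and write $\ov p$ for both $\ov p_1$ and $\ov p_2$. The poset $V=M_\Gamma\times_BE$ is a model for $\ov s_1,\ov s_2,\ov q_3$. Its projections are p-morphisms by Lemma \ref{lem:fibre}, so $\gamma(\ov s_1)$, $\gamma(\ov s_2)$ and $\beta(\ov p,\ov q_3)$ hold throughout $V$. Consider two equations between tuples of upsets of $V$:
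\[
\xi_{13}(\ov r_1)=\xi_{23}(\ov r_2)\qquad\text{and}\qquad\xi_{12}(\ov r_1)=\ov r_2 .
\]
The first says that $\sigma a=\sigma b$, because $a\times1$ and $b\times1$ are p-morphisms. The second says that $\Gamma\vdash\rho$, because $V\to M_\Gamma$ is a surjective p-morphism. By (Cocycle) and (Identity), applying $\xi_{32}$ turns the first equation into the second, and applying $\xi_{23}$ turns the second into the first.
\end{proof}

Call a formula $\psi(\ov s)$ \emph{invariant} if $\rho\vdash\psi(\ov s_1)\leftrightarrow\psi(\ov s_2)$. We obtain invariant formulas from Pitts' theorem \cite{Pitts}: for each formula $\theta$ and tuple $\ov t$ there is a formula $\exists\ov t\,\theta$, in the remaining variables of $\theta$, such that $\theta\vdash\chi\iff\exists\ov t\,\theta\vdash\chi$ for all $\chi$ in which $\ov t$ does not occur. Given $\phi(\ov s)$, put
\[
\phi^*(\ov s_1):=\exists\ov s_2\,\bigl(\rho(\ov s_1,\ov s_2)\wedge\phi(\ov s_2)\bigr).
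\]
Reflexivity of $\rho$ gives $\gamma\wedge\phi\vdash\phi^*$. Transitivity gives $\rho(\ov s_1,\ov s_2)\wedge\phi(\ov s_2)\vdash\rho(\ov s_0,\ov s_1)\to\phi^*(\ov s_0)$, and therefore $\phi^*(\ov s_1)\vdash\rho(\ov s_0,\ov s_1)\to\phi^*(\ov s_0)$. By symmetry of $\rho$, the formula $\phi^*$ is invariant.

The next proof uses a maximal-point argument of the kind usual in Esakia duality \cite{Esakia}.

\begin{lemma}\label{lem:invariant}
If $x,x'\in X$ contain the same invariant formulas, then $\sigma(x)=\sigma(x')$.
\end{lemma}
\begin{proof}
The union of a non-empty chain of prime theories is prime. So by Zorn's lemma, among the points of $X$ with the same invariant formulas as $x$ there is a maximal one, $z$. We show that $\sigma(x)=\sigma(z)$; the same argument applies to $x'$.

Suppose that $\rho\wedge\theta(\ov s_1)\wedge\phi(\ov s_2)\vdash\chi(\ov s_1)$, with $\theta\in x$ and $\phi\in z$. Then $\phi^*\vdash\theta\to\chi$. The invariant formula $\phi^*$ lies in $z$, hence in $x$, and so $\chi\in x$. It follows that the theory generated by $\rho$, $x(\ov s_1)$ and $z(\ov s_2)$ contains no $\chi(\ov s_1)$ with $\chi\notin x$. These formulas are closed under disjunction, so the theory extends to a point $t\in M_\rho$ avoiding them.

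The two restrictions of $t$ are $x$ and some $y\supseteq z$. As $\rho\in t$, the points $x$ and $y$ have the same invariant formulas, so $y=z$ by maximality. Proposition \ref{prop:ipc} with $\Gamma=\{\rho\}$ now gives $\sigma(x)=\sigma(z)$.
\end{proof}

\begin{theorem}
The logic $\mathsf{IPC}$ has the LCoSP, and $\mathbf{HA}_{fp}^{op}$ is almost Barr-exact.
\end{theorem}
\begin{proof}
Let $\Gamma$ consist of $\gamma(\ov s_1)$, $\gamma(\ov s_2)$ and all $\psi(\ov s_1)\leftrightarrow\psi(\ov s_2)$ with $\psi$ invariant. By Lemma \ref{lem:invariant}, the restriction maps $a,b\colon M_\Gamma\to X$ satisfy $\sigma a=\sigma b$. So $\Gamma\vdash\rho$ by Proposition \ref{prop:ipc}. A derivation uses only finitely many biconditionals, and $\rho$ entails each member of $\Gamma$. This proves \eqref{eq:sep}.

For the second claim we use the translation of \cite[Section 4.3]{AD}, which is purely equational. Any arrows $X\to E\to B$ of $\mathbf{HA}_{fp}^{op}$ can be presented by formulas $\gamma\vdash\beta\vdash\alpha$, by adding generators and relations at each step. Then $X\otimes_BE$ is presented by $\gamma(\ov p,\ov q_1,\ov r)\wedge\beta(\ov p,\ov q_2)$. An arrow from it to $X$ over $E$ is a tuple $\ov\xi$ satisfying (Compatibility), and the other two laws of a descent datum are (Identity) and (Cocycle). The associated equivalence relation is presented by $\rho$. By \eqref{eq:sep}, it is the kernel pair of the arrow given by the $\psi_i$ from $X$ to the dual of a finitely generated free algebra. Since $\mathbf{HA}_{fp}^{op}$ is regular \cite{GZ}, Theorem \ref{thm:JST} applies.
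\end{proof}

\end{document}
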